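\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
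\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spa}{span}

\begin{document}

\title[Generalised Einstein Lorentzian Lie groups]{A short proof of the classification of generalised Einstein Lorentzian Lie groups in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cort\'es, Freibert and Galdeano classified the four-dimensional generalised Einstein Lorentzian Lie algebras with zero divergence and non-degenerate commutator ideal. We give a short proof of their theorem which treats all Lie algebras at once. The Einstein equations say that a skew-symmetric operator acts as a derivation of a commutative algebra generated by two symmetric operators on a three-dimensional space. We show that this algebra has no non-zero nilpotent elements and read off the solutions. We also reprove their reduction of the Riemannian problem to the commutator ideal, for arbitrary dimension and divergence, in a form which includes Lorentzian metrics with positive definite commutator ideal.
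\end{abstract}
\maketitle

\section{Introduction}

In the generalised geometry of Hitchin \cite{Hi}, the Ricci curvature depends on a metric $g$, a closed three-form $H$ and a divergence operator $\delta$, see \cite{GSt}. Its vanishing is the \emph{generalised Einstein condition}. For left-invariant data on a Lie group, Cort\'es and Krusche \cite{CK} expressed this condition as a quadratic system on the Lie algebra $\mfg$ and solved it in dimension three.

Cort\'es, Freibert and Galdeano \cite{CFG} went on to higher dimensions. They showed that the Riemannian problem reduces to the commutator ideal $\mfg'$ \cite[Theorem 3.1]{CFG}. Their work culminates in the classification of the four-dimensional Lorentzian solutions with $\delta=0$ and non-degenerate $\mfg'$ \cite[Theorem 5.1]{CFG}. Its proof, the only one we know of, draws on most of Sections 4 and 5 of their paper. It runs through the list of four-dimensional Lie algebras, with separate arguments for the almost Abelian ones, the extensions of the Heisenberg algebra, the two reductive ones and three remaining ones. These arguments split further according to the causal type of an ideal or the four normal forms of a symmetric operator on a Lorentzian space, and the reductive case also uses the three-dimensional classification.

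The purpose of this paper is to prove that classification, Theorem \ref{th:main} below, without these case distinctions. We write $\mfg=\mfa\rtimes\bR X$ with $\mfa=X^\perp$ unimodular. The bracket of $\mfa$ is given by a symmetric operator $L$, and $\ad_X|_\mfa$ has a symmetric part $S$ and a skew-symmetric part $A$. The proof then has three steps.
\begin{enumerate}[(1)]
\item One can choose $X$ with $X\hook H=0$. The equations then say that $L$ and $S$ commute, that $\tr S^2=0$, and that $[A,L]$ and $[A,S]$ are given polynomials in $L$ and $S$.
\item The commutative algebra generated by $L$ and $S$ has no non-zero nilpotent elements. Otherwise $A$ would preserve a null line and so have real eigenvalues. The formulas for $[A,L]$ and $[A,S]$ allow this only if the null line is orthogonal to $\mfg'$, which is excluded.
\item Hence $L$, $S$ and $A$ all commute, and the solutions are visible.
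\end{enumerate}
Step (2) replaces the computations with normal forms. The only result on generalised Einstein metrics that we quote is the curvature formula of \cite{CK}. We also give a direct proof of the Riemannian reduction, Theorem \ref{th:reduction}, as we need its Lorentzian analogue. The results of \cite{CFG} on almost Abelian Lie algebras of higher dimension or with degenerate $\mfg'$ are neither used nor reproved.

Several ingredients are known. Lemma \ref{le:beta} is a form of the computation behind \cite[Proposition 2.18]{CFG}, and the positivity argument in Theorem \ref{th:reduction} is taken from the proof of \cite[Theorem 3.1]{CFG}; compare also \cite[Corollaries 4.14 and 5.15]{CFG} for Lorentzian special cases. Lemma \ref{le:system} is a basis-free specialisation of \cite[Proposition 4.13]{CFG}. We prove all of these here. The operator $L$ is that of Milnor \cite{Mi}, also familiar from Bianchi cosmology \cite{EM}. It is used through its normal forms in \cite{CK,CFG} and in the recent study \cite{GRV} of algebraic Ricci solitons. The trace argument in Lemma \ref{le:eigenvalues} is Jacobson's lemma \cite{J}. Our contribution is the uniform argument of Sections \ref{subsec:normal}--\ref{subsec:solutions}.

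Section \ref{sec:condition} contains the equations, Section \ref{sec:reduction} the reduction to $\mfg'$ and Section \ref{sec:4d} the classification. In the appendix we translate our three families into the matrices of \cite{CFG}.

\section{The generalised Einstein condition on Lie algebras}\label{sec:condition}

Let $\mfg$ be a real Lie algebra with a non-degenerate scalar product $g$ and a closed three-form $H$. Lorentzian scalar products have exactly one negative direction. We write $|X|^2:=g(X,X)$, which may be negative, and $F^*$ for the adjoint of an endomorphism $F$.

The space $E=\mfg\oplus\mfg^*$ carries the pairing $\langle X+\xi,Y+\eta\rangle=\frac12(\xi(Y)+\eta(X))$ and the skew-symmetric Dorfman bracket
\begin{equation}\label{eq:dorfman}
[X+\xi,Y+\eta]_H=[X,Y]-\eta\circ\ad_X+\xi\circ\ad_Y+H(X,Y,\cdot)\,.
\end{equation}
For $X\in\mfg$ put $X_\pm:=X\pm X^\flat$. These vectors form the eigenspaces $E_\pm$ of the generalised metric $\cG_g$. The two eigenspaces are orthogonal, and $\langle X_\pm,Y_\pm\rangle=\pm g(X,Y)$. Let $\pi_\pm:E\to E_\pm$ be the projections, and for $u_\pm\in E_\pm$ let
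\[
\Gamma_{u_\pm}:=\pi_\pm\circ[u_\pm,\cdot]_H|_{E_\mp}:E_\mp\to E_\pm\,.
\]
A divergence operator is an element $\delta\in E^*$. By \cite[Theorem 1.1]{CK}, the generalised Ricci curvature vanishes, i.e.\ $(\mfg,H,\cG_g,\delta)$ is \emph{generalised Einstein}, if and only if
\begin{equation}\label{eq:gE}
\tr(\Gamma_{u_-}\Gamma_{u_+})=\delta(\pi_+[u_-,u_+]_H)=\delta(\pi_-[u_+,u_-]_H)
\quad\text{for all }u_\pm\in E_\pm\,.
\end{equation}

\begin{notation}
To $X\in\mfg$ we attach one symmetric and two skew-symmetric bilinear forms:
\begin{gather*}
s_X(Y,Z):=g([X,Y],Z)+g(Y,[X,Z])\,,\\
\omega_X(Y,Z):=g(X,[Y,Z])\,,\qquad H_X(Y,Z):=H(X,Y,Z)\,.
\end{gather*}
For bilinear forms $B,B'$ we set $B\cdot B':=\sum_{i,j}\epsilon_i\epsilon_jB(e_i,e_j)B'(e_i,e_j)$, where $(e_i)$ is an orthonormal basis and $\epsilon_i=|e_i|^2$.
\end{notation}

\begin{lemma}\label{le:beta}
For all $X,Y\in\mfg$,
\begin{equation}\label{eq:beta}
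\beta(X,Y):=4\tr(\Gamma_{X_-}\Gamma_{Y_+})=(s_X-\omega_X+H_X)\cdot(s_Y+\omega_Y+H_Y)\,.
\end{equation}
In particular, $(\mfg,H,\cG_g,0)$ is generalised Einstein if and only if, for all $X,Y\in\mfg$,
\begin{align}
s_X\cdot s_Y-\omega_X\cdot\omega_Y+H_X\cdot H_Y&=0\,,\label{eq:sym}\\
H_X\cdot\omega_Y-H_Y\cdot\omega_X&=0\,.\label{eq:skew}
\end{align}
\end{lemma}
\begin{proof}
Formula \eqref{eq:dorfman} gives
\begin{align*}
2\langle[Y_+,Z_-]_H,U_+\rangle&=(s_Y+\omega_Y+H_Y)(Z,U)\,,\\
-2\langle[X_-,U_+]_H,Z_-\rangle&=(s_X-\omega_X+H_X)(Z,U)\,.
\end{align*}
Taking the trace with respect to the bases $((e_i)_\pm)$ of $E_\pm$ yields \eqref{eq:beta}. Symmetric forms are orthogonal to skew-symmetric ones, so the left-hand sides of \eqref{eq:sym} and \eqref{eq:skew} are the symmetric and skew-symmetric parts of $\beta$.
\end{proof}

\section{Reduction to the commutator ideal}\label{sec:reduction}

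From now on we assume that $\mfn:=\mfg'=[\mfg,\mfg]$ is non-degenerate, and we put $\mfh:=\mfn^\perp$. We identify $\mfn^*$ with $\mfn^\flat\subseteq\mfg^*$. Note that $\omega_X=0$ for $X\in\mfh$. We consider the condition
\begin{equation}\label{eq:star}
\ad_X\text{ is skew-symmetric and }X\hook H=0\quad\text{for all }X\in\mfh\,.
\end{equation}
For Riemannian $g$, the following result is \cite[Theorem 3.1]{CFG}.

\begin{theorem}\label{th:reduction}
Let $\mfg$ have any dimension and let $\delta\in E^*$.
\begin{enumerate}[(a)]
\item Let $g$ be Riemannian, or Lorentzian and positive definite on $\mfn$. If $(\mfg,H,\cG_g,\delta)$ is generalised Einstein, then \eqref{eq:star} holds.
\item Let $g$ have any signature and assume \eqref{eq:star}. Then $\mfh$ is an Abelian subalgebra. Moreover, $(\mfg,H,\cG_g,\delta)$ is generalised Einstein if and only if $\delta$ vanishes on $[\mfh,\mfn]\oplus[\mfh,\mfn]^\flat$ and the restrictions of $H$, $g$, $\delta$ make $\mfn$ generalised Einstein.
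\end{enumerate}
\end{theorem}
\begin{proof}
(a) For $X\in\mfh$ we have $[X_-,X_+]_H=-2X^\flat\circ\ad_X=0$. So \eqref{eq:gE} and \eqref{eq:beta} give $s_X\cdot s_X+H_X\cdot H_X=0$. Both forms vanish when $X$ is inserted. If $g$ is Riemannian or $X$ is timelike, they are thus forms on a positive definite space, and $s_X=H_X=0$. This suffices, since in the Lorentzian case $\mfh$ is spanned by timelike vectors.

(b) For $X,X'\in\mfh$ and $Y\in\mfn$ we have $g([X,X'],Y)=-g(X',[X,Y])=0$, so $\mfh$ is Abelian. For $X\in\mfh$ and $Y\in\mfg$, we have $\beta(X,Y)=\beta(Y,X)=0$ and $[X_\mp,Y_\pm]_H=[X,Y]_\pm$. Hence the equations \eqref{eq:gE} with an argument from $\mfh$ amount to $\delta([X,Y]_\pm)=0$, which is the stated condition on $\delta$.

Now let $Y,Z\in\mfn$. We claim that \eqref{eq:gE} for $(Y_-,Z_+)$ is the same equation in $\mfg$ as in $\mfn$. The $\mfg^*$-component of $[Y_-,Z_+]_H$ takes the value $(s_X+H_X)(Y,Z)=0$ on $X\in\mfh$, so the brackets agree. Moreover, for $X\in\mfh$,
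\[
s_Y(X,Z)=-g([X,Y],Z)=g(Y,[X,Z])=\omega_Y(X,Z)\,.
\]
So in \eqref{eq:beta}, with both arguments in $\mfn$, the first factor vanishes on $\mfh\times\mfn$ and the second on $\mfn\times\mfh$. Both vanish on $\mfh\times\mfh$. Only $\mfn\times\mfn$ contributes to the product, which proves the claim.
\end{proof}

The solvable case follows as in \cite[Corollaries 3.2 and 3.3]{CFG}. It is not needed in Section \ref{sec:4d}.

\begin{corollary}
Let $\mfg$ be solvable and let $g$ be as in Theorem \ref{th:reduction} (a). Then $(\mfg,H,\cG_g,\delta)$ is generalised Einstein if and only if $H=0$, $\mfn$ is Abelian, $\ad_X$ is skew-symmetric for all $X\in\mfh$, and $\delta(\mfn\oplus\mfn^\flat)=0$.
\end{corollary}
\begin{proof}
If $\mfg$ is generalised Einstein, so is the nilpotent Riemannian Lie algebra $\mfn$. By part (a), the orthogonal complement of $\mfn'$ in $\mfn$ acts on $\mfn$ by skew-symmetric nilpotent operators, hence trivially. Thus $\mfn'$ is perfect, so $\mfn'=0$, and (a) gives $H|_\mfn=0$. Then $\mfn=[\mfh,\mfn]$, and both implications follow from (b).
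\end{proof}

\section{Four-dimensional generalised Einstein Lorentzian Lie algebras}\label{sec:4d}

We now prove \cite[Theorem 5.1]{CFG}, in the following formulation. Here $A_{4,6}^{x,y}$ denotes, as in \cite{PSWZ,CFG}, the extension of $\bR^3$ by a derivation with eigenvalues $x$ and $y\pm i$. For $x=0$ and $y=\pm1$ this is $\mathfrak r'_{3,1}\oplus\bR$.

\begin{theorem}\label{th:main}
Let $\mfg$ be a four-dimensional Lie algebra with a closed three-form $H$ and a Lorentzian scalar product $g$ for which $\mfn=\mfg'$ is non-degenerate, and let $\mfh=\mfn^\perp$. Then $(\mfg,H,\cG_g,0)$ is generalised Einstein if and only if one of the following holds:
\begin{enumerate}[(I)]
\item $H=0$, both $\mfn$ and $\mfh$ are Abelian, and $\mfh$ acts skew-symmetrically on $\mfn$.
\item $H=0$, and there is an orthonormal basis $(e_1,\dots,e_4)$ with $e_1$ timelike such that $e_1,e_2,e_3$ span an Abelian ideal on which
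\[
\ad_{e_4}=\begin{pmatrix}p&-q&0\\ q&p&0\\0&0&r\end{pmatrix},\qquad q=\sqrt{p^2+\tfrac12r^2}>0\,.
\]
\item $\mfn$ is simple, $g|_\mfn$ is $\ad(\mfn)$-invariant, $\mfh\hook H=0$, and $H|_\mfn=\pm g([\cdot,\cdot],\cdot)$.
\end{enumerate}
The Lie algebras that occur are exactly $\bR^4$, $\mathfrak e(2)\oplus\bR$ and $\mathfrak e(1,1)\oplus\bR$ in case \textup{(I)}; $\mathfrak r'_{3,1}\oplus\bR$ and $A_{4,6}^{\sqrt2\cos\varphi,\,\sin\varphi}$, $\varphi\in\bR$, in case \textup{(II)}; and $\so(3)\oplus\bR$ and $\so(2,1)\oplus\bR$ in case \textup{(III)}.
\end{theorem}
\begin{proof}
That every solution is of one of these types is Proposition \ref{pro:solutions} below. Conversely, \eqref{eq:star} holds in cases (I) and (III); in the latter case this is because all derivations of $\mfn$ are inner. By Theorem \ref{th:reduction} (b), it remains to check \eqref{eq:sym} and \eqref{eq:skew} on $\mfn$. They hold because there $s_Y=0$ and $H_Y=\pm\omega_Y$ for all $Y$. Case (II) solves the system of Lemma \ref{le:system} below with $L=A=0$, $h=0$ and $v=0$, as $\tr S^2=2p^2-2q^2+r^2=0$. Its commutator ideal is non-degenerate, being spanned by $e_1,e_2$ or by $e_1,e_2,e_3$.

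In case (I) we have $\mfn=[\mfh,\mfn]$. Skew-symmetric operators in odd dimension are singular, so $\dim\mfn\neq1,3$. If $\dim\mfn=2$, then $\mfh$ maps onto the line $\so(\mfn)$ with a one-dimensional central kernel. This gives $\mathfrak e(2)\oplus\bR$ or $\mathfrak e(1,1)\oplus\bR$, according to the signature of $\mfn$. In case (II), divide $e_4$ by $q$ and note that $\frac12(r/q)^2+(p/q)^2=1$. Case (III) is realised by the orthogonal products of $\so(3)$ with a timelike line and of $\so(2,1)$ with a spacelike line.
\end{proof}

In the rest of this section, $(\mfg,g,H)$ satisfies the hypotheses of Theorem \ref{th:main} and $\delta=0$.

\subsection{The equations along a unimodular ideal}

Let $\tau:=\tr\circ\ad$ be the trace form of $\mfg$. We call $X\in\mfh$ \emph{admissible} if $\epsilon:=|X|^2\in\{-1,1\}$ and $\tau$ vanishes on $\mfa:=X^\perp$. Then $\mfa\supseteq\mfn$ is a unimodular ideal.

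Fix a metric volume form $\vol$ on $\mfa$. Define the cross product by $g(Y\times Z,U)=\vol(Y,Z,U)$ and put $W_Y:=Y\times\cdot\,$. Every skew-symmetric endomorphism of $\mfa$ is of this form. We use the standard identities
\begin{gather}
W_Y^2=\epsilon\,(|Y|^2-Y\otimes Y^\flat)\,,\qquad\tr(W_YW_Z)=2\epsilon\,g(Y,Z)\,,\label{eq:cross1}\\
F^*W_YF=W_{\adj(F)Y}\,,\qquad FW_Y+W_YF^*=W_{(\tr F-F^*)Y}\,,\label{eq:cross2}
\end{gather}
where $F\in\End(\mfa)$, $\adj(F)$ is its adjugate, and scalars stand for multiples of the identity. The last identity is the linearisation of the preceding one at $F=\id$, with $F$ and $F^*$ interchanged.

\begin{notation}
Define $L,f,S,A\in\End(\mfa)$, $h\in\bR$ and $v\in\mfa$ by
\[
[Y,Z]=L(Y\times Z)\,,\quad\ad_X|_\mfa=f=S+A\,,\quad H|_\mfa=h\vol\,,\quad H_X|_\mfa=v\hook\vol\,,
\]
with $S$ symmetric and $A$ skew-symmetric.
\end{notation}

Since $\tr(LW_Y)=\tau(Y)=0$ for all $Y\in\mfa$, the operator $L$ is symmetric. Clearly $\mfn=\im L+\im f$. By \eqref{eq:cross2} we have $fY\times Z+Y\times fZ=(\tr f-f^*)(Y\times Z)$, so the derivation property of $f$ reads
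\begin{equation}\label{eq:derivation}
fL+Lf^*=(\tr f)L\,.
\end{equation}
With the volume form $\mu=\epsilon X^\flat\wedge\vol$ of $\mfg$, we have $H=(hX-v)\hook\mu$. Hence $dH=-\tau(hX-v)\,\mu$, and $dH=0$ means
\begin{equation}\label{eq:closed}
h\tr f=0\,.
\end{equation}

\begin{lemma}\label{le:system}
Let $X$ be admissible. Then $(\mfg,H,\cG_g,0)$ is generalised Einstein if and only if
\begin{gather}
2\tr S^2=\epsilon|v|^2\,,\qquad2[S,L]=hW_v\,,\label{eq:E1}\\
2[A,S]=2L^2+2\adj(L)-\tr L^2-h^2+\epsilon\,(v\otimes v^\flat-|v|^2)\,,\label{eq:E2}\\
Lv=0\,,\qquad f^*v=(\tr f)v\,.\label{eq:E3}
\end{gather}
\end{lemma}
\begin{proof}
All forms in Lemma \ref{le:beta} vanish on $(X,X)$. We describe such a form $B$ by the pair $(F,y)$ with $B(Z,U)=g(FZ,U)$ and $B(X,Z)=g(y,Z)$ for $Z,U\in\mfa$. If $B$ and $B'$ are both symmetric or both skew-symmetric, then $B\cdot B'=\tr(F^*F')+2\epsilon\,g(y,y')$. For $Y\in\mfa$, the definitions give
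\begin{align*}
s_X&=(2S,0)\,,&\omega_X&=(0,0)\,,&H_X&=(W_v,0)\,,\\
s_Y&=([L,W_Y],-fY)\,,&\omega_Y&=(W_{LY},f^*Y)\,,&H_Y&=(hW_Y,-W_vY)\,.
\end{align*}
Equation \eqref{eq:sym} on $(X,X)$ and $(X,Y)$ becomes $4\tr S^2=2\epsilon|v|^2$ and $\tr\bigl((2[S,L]-hW_v)W_Y\bigr)=0$. This is \eqref{eq:E1}. On $(Y,Y)$ it becomes
\[
\tr\bigl([L,W_Y]^2\bigr)+2\epsilon\bigl(|fY|^2-|f^*Y|^2+|LY|^2-h^2|Y|^2+|W_vY|^2\bigr)=0\,.
\]
Here $|fY|^2-|f^*Y|^2=2g([S,A]Y,Y)$ and $|W_vY|^2=-g(W_v^2Y,Y)$. Also, by \eqref{eq:cross1} and \eqref{eq:cross2},
\begin{align*}
\tr\bigl([L,W_Y]^2\bigr)&=2\tr(LW_YLW_Y)-2\tr(L^2W_Y^2)\\
&=2\epsilon\,g\bigl((2\adj(L)+L^2-\tr L^2)Y,Y\bigr)\,.
\end{align*}
This gives \eqref{eq:E2}. Equation \eqref{eq:skew} on $(X,Y)$ is $g(v,LY)=0$. On $\mfa\times\mfa$ it says that $h\,g(Y,LZ)+g(fW_vY,Z)$ is symmetric in $Y$ and $Z$, i.e.\ that $fW_v+W_vf^*=0$. By \eqref{eq:cross2}, these two conditions are \eqref{eq:E3}.
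\end{proof}

\subsection{The choice of the normal vector}\label{subsec:normal}

Assume from now on that $(\mfg,H,\cG_g,0)$ is generalised Einstein. We use two elementary facts. First, a symmetric or skew-symmetric endomorphism of $\mfa$ which preserves a null line $\ell$ preserves the full flag $\ell\subset\ell^\perp\subset\mfa$, and so has only real eigenvalues. Second, if $S$ has only real eigenvalues and $\tr S^2=0$, then $S$ is nilpotent.

\begin{proposition}\label{pro:normal}
There is an admissible $X$ with $v=0$. It can be taken timelike if $\mfn$ is positive definite.
\end{proposition}
\begin{proof}
If $\mfn$ is positive definite, Theorem \ref{th:reduction} (a) shows that $\tau=0$ and $\mfh\hook H=0$. So any timelike unit vector in $\mfh$ will do.

Otherwise $\mfh$ is positive definite. It is non-zero, since by Levi's theorem a four-dimensional Lie algebra is solvable or the direct sum of a simple one and $\bR$.

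Suppose that $\tau=0$. Then every unit vector $X\in\mfh$ is admissible, and \eqref{eq:E3} says that $v$ is orthogonal to $\im L+\im f=\mfn$. Hence $H=V\hook\mu$ with $V=hX-v\in\mfh$. If $V=0$, we are done. If not, replace $X$ by $V/|V|$; then $X\hook H=0$.

Suppose that $\tau\neq0$, and take $X$ proportional to $\tau^\sharp\in\mfh$. Then $\epsilon=1$ and $\tr S\neq0$, so $h=0$ by \eqref{eq:closed} and $[S,L]=0$ by \eqref{eq:E1}. Assume that $v\neq0$. By \eqref{eq:E3},
\[
Av=Sv-(\tr S)v\in\ker L\cap v^\perp\,.
\]
The trace of \eqref{eq:E2} gives
\begin{equation}\label{eq:trace}
|v|^2=\tr\adj(L)-\tfrac12\tr L^2\,.
\end{equation}
As $\adj(L)=L^2-(\tr L)L+\tr\adj(L)$ and $Lv=0$, applying \eqref{eq:E2} to $v$ now yields $[A,S]v=|v|^2v$. Therefore
\[
(|v|^2)^2=g([A,S]v,v)=-2g(Av,Sv)=-2|Av|^2\,.
\]
If $|v|^2\neq0$, then $Av$ is timelike and so $v$ is spacelike. Both lie in $\ker L$, so $L$ has rank at most one, and \eqref{eq:trace} gives $|v|^2=-\frac12(\tr L)^2\leq0$, a contradiction. Thus $v$ and $Av$ are null and orthogonal, so $Av\in\bR v$ and $Sv\in\bR v$. Hence $S$ has real eigenvalues, and $\tr S^2=0$ by \eqref{eq:E1}. This contradicts $\tr S\neq0$.
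\end{proof}

\subsection{The algebra generated by $L$ and $S$}

Fix $X$ as in Proposition \ref{pro:normal}, and write $D:=[A,\cdot\,]$. Equations \eqref{eq:derivation}, \eqref{eq:E1} and \eqref{eq:E2} become
\begin{gather}
[S,L]=0\,,\qquad\tr S^2=0\,,\nonumber\\
DL=(\tr S-2S)L\,,\qquad DS=L^2+\adj(L)-\tfrac12(\tr L^2+h^2)\,.\label{eq:D}
\end{gather}
So the unital algebra $\cA\subseteq\End(\mfa)$ generated by $L$ and $S$ is commutative and consists of symmetric operators. Since $\adj(L)$ is a polynomial in $L$, the map $D$ is a derivation of $\cA$. Let $\cN$ be the ideal of nilpotent elements of $\cA$.

\begin{lemma}\label{le:eigenvalues}
We have $D\cA\subseteq\cN$. The eigenvalues of $L$ are $\alpha,\alpha,\lambda$ with $\alpha\in\bR$, $\lambda\in\{\alpha,0\}$ and $h^2=\lambda^2$.
\end{lemma}
\begin{proof}
Any $Q\in\cA$ commutes with $R:=DQ$. So $\tr R^j=\tr(A[Q,R^{j-1}])=0$ for all $j\geq1$, and $R$ is nilpotent. In particular $DS$ is nilpotent. By \eqref{eq:D}, the complex eigenvalues of $L$ therefore satisfy
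\[
\lambda_i^2+\lambda_j\lambda_k=\tfrac12(\lambda_1^2+\lambda_2^2+\lambda_3^2+h^2)\quad\text{for }\{i,j,k\}=\{1,2,3\}\,.
\]
Taking differences gives $(\lambda_i-\lambda_j)(\lambda_i+\lambda_j-\lambda_k)=0$. If the eigenvalues were distinct, each would be the sum of the other two, forcing all to vanish. So they are $\alpha,\alpha,\lambda$, and the equations reduce to $\lambda(\alpha-\lambda)=0$ and $h^2=\lambda^2$. Finally, $\alpha$ is real because $\tr L$ is.
\end{proof}

\begin{proposition}\label{pro:reduced}
We have $\cN=0$. In particular, $L$ and $S$ are semisimple and commute with $A$.
\end{proposition}
\begin{proof}
Suppose that $\cN\neq0$, and let $\cN^m$ be its last non-zero power. The space $\cN^m\mfa$ is totally isotropic, because $g(QY,Q'Z)=g(Q'QY,Z)=0$ for $Q,Q'\in\cN^m$. So it is a null line $\bR k$, and $\cN^m$ is spanned by $k\otimes k^\flat$. As $\cN^m$ is a $D$-invariant ideal, this line is preserved by $\cA$ and by $A$. Consequently, $S$ is nilpotent and $A$ has only real eigenvalues. Hence $D$ has only real eigenvalues as well.

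Let $P\in\cA$ be the spectral projection of $L$ for the eigenvalue $\alpha$, and write $L=\alpha P+N$ with $N\in\cN$. The kernel of $P$ is $\cA$-invariant and at most one-dimensional, so $\cN$ annihilates it. Thus $PQ=Q$ for all $Q\in\cN$. It follows that $\cN$ is generated by $N$ and $S$, and that $DP=D(P^2)=2P\,DP=2DP$, i.e.\ $DP=0$.

If $\lambda=\alpha$, then $\adj(L)=\alpha^2-\alpha N+N^2$. If $\lambda=0\neq\alpha$, then $\adj(L)=\alpha^2(\id-P)$. So \eqref{eq:D} becomes
\[
DN=-2\alpha S-2SN\,,\qquad
DS=\begin{cases}\alpha N+2N^2&\text{if }\lambda=\alpha\,,\\ 2\alpha N+N^2&\text{if }\lambda=0\neq\alpha\,.\end{cases}
\]
The non-zero space $\cN/\cN^2$ is spanned by the classes of $N$ and $S$, so $D^2$ acts on it as $-2\alpha^2$ or as $-4\alpha^2$. Since $D$ has real eigenvalues, $\alpha=0$.

Now $D\cN\subseteq\cN^2$, whence $D\cN^m\subseteq\cN^{m+1}=0$. If $Ak=ck$, then $0=D(k\otimes k^\flat)=2c\,k\otimes k^\flat$, so $Ak=0$. Also $Lk=Sk=0$, because $L,S\in\cN$. Thus the null vector $k$ is orthogonal to $\im L+\im f=\mfn$, and $\mfn$ contains no timelike vector. Being non-degenerate, $\mfn$ is positive definite. But then $X$ was chosen timelike, and $\mfa$ contains no null line, a contradiction.

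The last statement follows because $\cN$ contains $D\cA$ and the nilpotent parts of $L$ and $S$.
\end{proof}

\subsection{The solutions}\label{subsec:solutions}

\begin{proposition}\label{pro:solutions}
One of the cases \textup{(I)}, \textup{(II)}, \textup{(III)} of Theorem \ref{th:main} holds.
\end{proposition}
\begin{proof}
Let first $\alpha\neq0$. As $DL=0$, \eqref{eq:D} shows that $S$ is a real scalar on $\im L$, which has dimension at least two. So $S$ has real eigenvalues, is nilpotent, and vanishes by Proposition \ref{pro:reduced}.
\begin{itemize}
\item If $\lambda=\alpha$, then $L=\alpha\id$. So $\mfn=\mfa$ is simple, $g([\cdot,\cdot],\cdot)=\alpha\vol$ on $\mfn$, and $h=\pm\alpha$. This is case (III).
\item If $\lambda=0$, then $H=0$. The kernel of $L$ is spanned by a non-null vector $e$, and $L=\alpha\id$ on the plane $\im L=e^\perp\subset\mfa$. Since $f=A$ commutes with $L$, we get $fe=0$ and $\im f\subseteq\im L$. Hence $\mfn=\im L$ and $\mfh=\spa(X,e)$. Both are Abelian, and $\mfh$ acts on $\mfn$ by $A$ and $\alpha W_e$. This is case (I).
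\end{itemize}
Let now $\alpha=0$. Then $L=0$ and $H=0$.
\begin{itemize}
\item If $S=0$, then $f$ is skew-symmetric, $\mfn=\im f$ and $\mfh=\bR X\oplus\ker f$. This is case (I).
\item If $S\neq0$, then $S$ is not nilpotent, so its eigenvalues are $p\pm iq$ and $r$ with $q>0$. They are distinct, so $A$ is a polynomial in $S$, hence symmetric, hence zero. The condition $\tr S^2=0$ reads $q^2=p^2+\frac12r^2$. On the orthogonal complement of the $r$-eigenline, $S=p+qJ$ with $J$ symmetric and $J^2=-\id$. On this complex line, the non-zero complex quadratic form $g(Y,Y)-ig(Y,JY)$ takes the value $-1$ at some vector $e_1$. Then $e_1$, $e_2:=Je_1$, a unit $r$-eigenvector $e_3$ and $e_4:=X$ form a basis as in case (II).\qedhere
\end{itemize}
\end{proof}

\section*{Appendix}

We check that Theorem \ref{th:main} gives exactly the list of \cite[Theorem 5.1]{CFG}. That list consists of cases (i), (ii) with $\sigma\neq0$, (iii), and (vii) with $a\neq0$ or $a=b_1=b_2=0$ of \cite[Theorem 4.5]{CFG}, together with the solutions of \cite[Theorem 5.12]{CFG}. Case (iii) is our case (II).

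In cases (i), (ii) and (vii), $H=0$ and a vector $X$ acts on an Abelian ideal $\mfb=\spa(e_1,e_2,e_3)$ by
\[
\begin{pmatrix}0&-a&0\\a&0&0\\0&0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0&\sigma-1\\0&0&-\sigma-1\\ \sigma-1&\sigma+1&0\end{pmatrix},\qquad
\begin{pmatrix}0&-a&0\\a&0&0\\b_1&b_2&0\end{pmatrix},
\]
respectively. The metric on $\mfb$ is diagonal with entries $(1,1,1)$, $(-1,1,1)$ and $(1,1,0)$, respectively. Together these cases make up our case (I), as follows.

The Abelian solution corresponds to the zero matrix. In the other solutions of type (I), the centre $\mfz$ is a line in $\mfh$. Put $\mfb=\mfn\oplus\mfz$ and choose $X\in\mfh\setminus\mfz$, a unit vector orthogonal to $\mfz$ if $\mfz$ is non-null. A Riemannian $\mfb$ gives (i), and a degenerate $\mfb$ gives (vii) with $a\neq0$ and $b_1=b_2=0$. For Lorentzian $\mfb$, the operator $\ad_X|_\mfb$ is $W_y$ with $y$ non-null. It is determined up to isometry by $\tr W_y^2\neq0$. The second matrix is skew-symmetric and its square has trace $-8\sigma$, so we obtain (ii) with $\sigma\neq0$.

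Conversely, the matrices in (i) and in (ii) with $\sigma\neq0$ are skew-symmetric with non-degenerate image, and so give type (I). In (vii) with $a\neq0$, the isometric substitution $e_1\mapsto e_1-\frac{b_2}{a}e_3$, $e_2\mapsto e_2+\frac{b_1}{a}e_3$ removes $b_1$ and $b_2$. Adding to $X$ a combination of the new $e_1,e_2$ makes it orthogonal to both, and again we have type (I).

Finally, in case (III) take an oriented orthonormal basis of $\mfn$, with $e_1$ timelike if $\mfn$ is indefinite, and a unit vector $e_4\in\mfh$. Then $[e_i,e_j]=\alpha\,e_i\times e_j$ for $i,j\leq3$, $H=\pm\alpha\,e^{123}$ and $\ad_{e_4}|_\mfn=W_y$, where $\alpha\neq0$ and $y\in\mfn$ are arbitrary. If $\mfn$ is definite, a rotation moves $y$ into $\bR e_1$. If $\mfn$ is indefinite, an element of $\mathrm{SO}(2,1)$ moves $y$ into $\bR e_1$, into $\bR e_3\setminus\{0\}$, or to $e_1+e_3$. These are the cases (i), (ii)($\alpha$), (ii)($\beta$) and (ii)($\gamma$) of \cite[Theorem 5.12]{CFG}.

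\end{document}
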